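\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\RGV}{R_{\rm GV}}
\newcommand{\dGV}{\delta_{\rm GV}}
\newcommand{\Rx}{R_{\rm x}}
\newcommand{\Rc}{R_{\rm c}}
\newcommand{\dx}{\delta_{\rm x}}

\begin{document}
\title{The Best Error Exponent of a Typical Random Code:\\
A Converse to the Expurgated Bound for Memoryless Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a code ensemble \emph{memoryless} if the columns of the codebook are
i.i.d. The letters within a column may depend on one another in any way, and
their joint law may change with the block length. We prove that on every
binary--input symmetric channel, and at all rates up to $0.029$ bit, no
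memoryless ensemble has a typical random code (TRC) exponent above the
expurgated exponent. When the Bhattacharyya parameter is at least $2/3$, we
determine the best TRC exponent at every rate: it is the larger of the random
coding and expurgated exponents, and random linear codes attain it. The main
step shows that the Gilbert--Varshamov bound is tight for all binary
memoryless ensembles, and hence for heavy random puncturings of arbitrary
binary codes, at every relative distance $\delta\in(2/5,1/2)$. At every other
distance it is tight to within a factor $1/(1-\delta)$ in rate. Analogous
results hold over every alphabet. Over large alphabets a restriction on the
distance is necessary, as randomly sampled algebraic geometry codes show.
\end{abstract}

\section{Introduction}

Barg and Forney \cite{BF} found the error exponent of the typical random code
(TRC) for the binary symmetric channel (BSC). Nazari {\it et al.}\ \cite{NAP}
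gave bounds for general channels, and Merhav obtained the exact exponent of
the fixed--composition ensemble \cite{M18} and a Lagrange--dual bound for the
i.i.d.\ ensemble \cite{M20}. Later work treats dual bounds and concentration
for pairwise independent ensembles \cite{CGF,TCFG}, and the random
Gilbert--Varshamov ensemble \cite{TG}.

These papers show that the typical performance depends on the ensemble. At
low rates on the BSC, independent codewords give $E_{\rm ex}(2R)+R$, where
$E_{\rm ex}$ is the expurgated exponent. Random linear codes give the larger
value $E_{\rm ex}(R)$ \cite{BF}. The only difference is a dependence among
the codewords. It is natural to ask whether some other dependence does better
still.

With no restriction on the ensemble, this is the problem of finding the
reliability function at low rates. The expurgated bound is tight at rate zero
\cite{SGB}, and for the BSC part of the straight--line segment below the
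critical rate is known to be tight \cite{BM}. On the curved part, the problem
is tied to the tightness of the Gilbert--Varshamov (GV) bound. The linear
programming bounds \cite{MRRW} and their recent improvements (see
\cite{AG,Barg}) remain well above that bound.

We study the question for \emph{memoryless ensembles}, in which the $n$
columns of the codebook are drawn independently from an arbitrary
distribution. There are three reasons to consider this class.
\begin{enumerate}
\item It contains the i.i.d.\ and random linear ensembles, superposition codes
with i.i.d.\ letters, and codes with independently drawn generator columns,
such as LT and Raptor codes. Any fixed precode may be included.
\item It describes what is left of an \emph{arbitrary} long code when a small
random subset of its coordinates is received.
\item It is rich enough to beat the GV bound over large alphabets
(Proposition~\ref{prop} below). A converse therefore cannot follow from
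independence of the columns alone.
\end{enumerate}
For linear codes, this class was studied by Rudra and Wootters \cite{RW}.
Guruswami and Mosheiff \cite{GM} showed that random puncturings of low--bias
linear codes inherit the distance of random linear codes. Those are
achievability results. We prove converses, with no assumption of linearity or
low bias. To our knowledge, no converse matching the expurgated bound at
positive rates was known for this class. The problem for unrestricted codes
remains open.

Section~\ref{sec2} fixes the notation and recalls the classical bounds.
Section~\ref{sec3} states and discusses the results, and Section~\ref{sec4}
proves them.

\section{Notation and Background}
\label{sec2}

\subsection{Notation}

Logarithms are natural, $h$ is the binary entropy function, and $d$ is the
Hamming distance. The input alphabet $\mathcal X$ has $q\ge2$ letters, and
$b=q-1$. A code is a list $X_1,\ldots,X_M$ of words in $\mathcal X^n$, with
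repetitions allowed. We view it as an $M\times n$ matrix with columns
$\omega^1,\ldots,\omega^n\in\mathcal X^M$.

A \emph{memoryless ensemble of rate $R$} is a sequence of random codes with
$n\to\infty$ and $\frac1n\ln M\to R$, in which the columns are i.i.d.\ with
some law $\mu_n$ on $\mathcal X^M$. The lengths may run through any sequence
tending to infinity, and nothing is assumed about $\mu_n$. The ensemble has
\emph{low bias} if
\[
\max_{u\ne v}\mu_n\{\omega:\ \omega_u=\omega_v\}\le 1/q+o(1).
\]

Let $\Pe$ be the average error probability of the drawn code under maximum
likelihood (ML) decoding, with ties broken uniformly. The TRC exponent of the
ensemble is
\[
E_{\rm trc}=\limsup_{n\to\infty}\Big[-\frac1n\E\ln\Pe\Big].
\]
For $0<\delta<b/q$, let
\[
\RGV(\delta)=\ln q-h(\delta)-\delta\ln b,
\]
and let $\dGV(R)$ be the inverse of this decreasing function.

\subsection{Background}

A discrete memoryless channel $W$ with finite output alphabet $\mathcal Y$ is
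called \emph{symmetric} if for every permutation $\pi$ of $\mathcal X$ there
is a permutation $\pi'$ of $\mathcal Y$ with $W(\pi'(y)|\pi(a))=W(y|a)$. For
$q=2$ this is the usual class of binary--input output--symmetric channels.
For general $q$ it includes the $q$--ary symmetric and erasure channels. The
Bhattacharyya parameter
\[
z=\sum_y\sqrt{W(y|a)W(y|a')}
\]
is the same for all $a\ne a'$, and we assume $0<z<1$. The capacity is denoted
by $C$.

The following facts are standard \cite{Gallager,Jelinek}. The uniform input
is optimal in Gallager's functions
\[
E_0(\rho)=-\ln\sum_y\Big[\frac1q\sum_aW(y|a)^{1/(1+\rho)}\Big]^{1+\rho},
\qquad
E_{\rm x}(\rho)=-\rho\ln\frac{1+bz^{1/\rho}}{q}.
\]
The exponents $E_{\rm r}(R)$ and $E_{\rm sp}(R)$ are the suprema of
$E_0(\rho)-\rho R$ over $0\le\rho\le1$ and over $\rho\ge0$, respectively.
They agree for $R\ge\Rc=E_0'(1)$, and $E_{\rm r}(R)=E_0(1)-R$ for $R\le\Rc$.
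The expurgated exponent is
$E_{\rm ex}(R)=\sup_{\rho\ge1}[E_{\rm x}(\rho)-\rho R]$. With
$\dx=bz/(1+bz)$ and $\Rx=\RGV(\dx)$,
\begin{equation}
\label{eex}
E_{\rm ex}(R)=
\begin{cases}
\dGV(R)\ln(1/z), & 0<R\le\Rx,\\
E_0(1)-R, & R\ge\Rx.
\end{cases}
\end{equation}
We write
\[
E^*(R)=\max\{E_{\rm r}(R),E_{\rm ex}(R)\}.
\]

We use the sphere--packing bound in its list form \cite[Part I]{SGB}. For any
code with $M$ words of length $n$, a decoder that outputs at most $L$ messages
misses the transmitted one with probability at least
\begin{equation}
\label{sp}
\exp\Big\{-n\Big[E_{\rm sp}\Big(\frac1n\ln\frac ML-o(1)\Big)+o(1)\Big]\Big\},
\end{equation}
where the $o(1)$ terms do not depend on the code.

We also use McDiarmid's inequality \cite{McD}. If a function of $n$
independent variables changes by at most $c$ when one variable is changed,
then each of its tails at distance $s$ from the mean has probability at most
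$\exp\{-2s^2/(nc^2)\}$.

\section{Main Results and Discussion}
\label{sec3}

\subsection{Main Results}

Define
\[
\delta_q=\frac{q-1}{q}\Big(1-\frac1{6q-7}\Big),\qquad
z_q=\frac{6q-8}{7q-8}.
\]
In the binary case, $\delta_2=2/5$ and $z_2=2/3$.

\begin{theorem}
\label{thm1}
Let $W$ be symmetric, and consider any memoryless ensemble of rate
$R\in(0,C)$. Suppose that at least one of the following holds:
\begin{itemize}
\item[(i)] $R\le\RGV(\delta_q)$;
\item[(ii)] $z\ge z_q$;
\item[(iii)] the ensemble has low bias.
\end{itemize}
Then $\Pr\{\Pe\ge e^{-n[E^*(R)+\epsilon]}\}\to1$ for every $\epsilon>0$, and
\[
E_{\rm trc}\le E^*(R).
\]
If $q$ is a prime power, random cosets of random linear codes attain equality.
Thus, in that case, under (i) or (ii), $E^*(R)$ is the maximum of
$E_{\rm trc}$ over all memoryless ensembles of rate $R$.
\end{theorem}

The theorem rests on the following converse to the GV bound.

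\begin{theorem}
\label{thm2}
Let $0<\delta<b/q$, and consider any memoryless ensemble of rate $R$. Suppose
that at least one of the following holds:
\begin{itemize}
\item[(a)] $R>\RGV(\delta)$ and $\delta>\delta_q$;
\item[(b)] $R>\RGV(\delta)$ and the ensemble has low bias;
\item[(c)] $R>\RGV(\delta)/(1-\delta)$.
\end{itemize}
Then the fraction of messages $u$ with $\min_{v\ne u}d(X_u,X_v)\le\delta n$
tends to $1$ in probability.
\end{theorem}

\begin{corollary}
\label{cor}
Take any sequence of codes with $M$ words and length $N$, and keep a uniformly
random set of $n$ coordinates, where $\frac1n\ln M\to R$ and $N/n\to\infty$.
The resulting code obeys the converse of Theorem~\ref{thm1} under (i) or (ii),
and the conclusion of Theorem~\ref{thm2} under (a) or (c).
\end{corollary}

For general $q$, the condition $R>\RGV(\delta)$ alone is not enough.

\begin{proposition}
\label{prop}
Fix $\delta\in(0,1)$. For every sufficiently large square prime power $q$,
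there is a memoryless ensemble of rate $R>\RGV(\delta)$ whose minimum distance
exceeds $\delta n$ with probability tending to $1$. On every sufficiently
clean $q$--ary symmetric channel, this ensemble has $E_{\rm trc}>E^*(R)$.
\end{proposition}

\subsection{Discussion}

For $q=2$, condition (i) covers all rates up to $0.029$ bit on every symmetric
channel. Condition (ii) covers every BSC with crossover probability in
$[0.128,1/2)$, and every binary erasure channel with erasure probability in
$[2/3,1)$. For these channels the best TRC exponent is now known at all
rates, and it has three ranges.
\begin{enumerate}
\item \emph{Low rates.} For $R\le\Rx$ it equals $\dGV(R)\ln(1/z)$. The converse
is Theorem~\ref{thm2}.
\item \emph{Moderate rates.} For $\Rx\le R\le\Rc$ it equals $E_0(1)-R$ on the
whole segment. The converse combines Theorem~\ref{thm2} with the
straight--line argument of \cite{SGB}.
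\item \emph{High rates.} For $R\ge\Rc$ it equals $E_{\rm sp}(R)$, as is
classical.
\end{enumerate}
So the gain of linear codes over independent codewords is the entire gain
that dependence within the columns can provide. ML decoding minimizes the
error probability, so the converse also covers the mismatched and stochastic
decoders of \cite{M18,M20}.

Condition (c) applies at every distance. For $q=2$ it lies at most about
$0.07$ bit above the GV rate. At $\delta=0.1$, for instance, the GV rate is
$0.531$ bit, condition (c) gives $0.590$, and the bound of \cite{MRRW} is
about $0.69$. As $\delta\to0$, condition (c) shows that a memoryless ensemble
needs redundancy $(1-o(1))\,\delta\ln(1/\delta)$. This is the GV value, and it
is twice what the Hamming bound requires.

The difficulty in Theorem~\ref{thm2} is that a large \emph{expected} number of
close pairs does not imply that a close pair is likely. Close pairs may occur
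rarely and in large bunches, as they do in Proposition~\ref{prop}. Bunching is
caused by correlation between codewords. However, correlated codewords are
also closer to each other on average. The proof selects a codeword, and a set
of neighbors having correlation $r$ with it, by an extremal rule. This rule
forces the correlations \emph{among} the neighbors to be of order $r$ as well.
Write $\delta=(b/q)(1-t)$. The correlation then contributes a gain of order
$tr$ to the exponent, while bunching causes a loss of order $t^2r$. For small
$t$ the gain is the larger of the two, whatever the value of $r$. This is why
the result is exact on an interval of rates.

Two ideas in the proof are borrowed. The bound on the overlap of two samples
from a Gibbs measure adapts the quadratic replica coupling of Guerra and
Toninelli \cite{GT}. The proof under (c) starts from the posterior--sampling
form of the Elias argument, which appears in \cite{AG}.

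The results have two limitations. First, the columns must be independent and
identically distributed. Any selection of codewords made before the columns
are drawn is covered, but expurgation made afterwards is not. Unlimited
expurgation of the latter kind would produce every code. Second, the constant
$2/5$ comes from our estimates. We do not know whether (a) can be extended to
all $\delta$ when $q=2$. A counterexample would give binary codes above the
GV bound.

\section{Proofs}
\label{sec4}

Let
\[
\Delta_u=\E\min_{v\ne u}d(X_u,X_v)
\]
be the mean distance from codeword $u$ to its nearest neighbor. Most of the
work is in the following lemma.

\begin{lemma}
\label{lem}
Under any one of (a), (b), (c), we have
$\limsup_n\frac1n\min_u\Delta_u\le\delta$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem} under (a) or (b)}

Suppose the claim fails. After passing to a subsequence, there is $\eta>0$
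such that
\begin{equation}
\label{hyp}
\Delta_u\ge n(\delta+\eta)\quad\mbox{for all }u.
\end{equation}
Define $t\in(0,1)$ by $\delta=b(1-t)/q$, so that $1-\delta=(1+bt)/q$. Below,
$\tau$ ranges over $[0,t]$, and all error terms are uniform in $\tau$ and in
the message indices. Put
\[
\alpha=1+(q-2)t,\qquad
\lambda=\begin{cases}t/(2\alpha)&\mbox{under (a)},\\ 2b&\mbox{under (b)},\end{cases}
\qquad \Lambda=\lambda/b .
\]
If both conditions hold, we use (a). Under (a) we have $t<1/(6q-7)\le1/5$, and
so
\begin{equation}
\label{small}
\alpha bt\le\frac{(7q-9)(q-1)}{(6q-7)^2}\le\frac15,\qquad
\frac{t^2}{\Lambda}=2\alpha bt\le\frac25 .
\end{equation}
The second inequality in the first chain is equivalent to $(q-2)^2\ge0$. In
both cases $\Lambda>t^2$.

\paragraph{Step 1: Correlations.}
For a column $\omega$ with law $\mu_n$, define
\[
\xi_{uv}(\omega)=q\,\mathbf 1\{\omega_u=\omega_v\}-1\in\{-1,b\},\qquad
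c(u,v)=\E\,\xi_{uv}(\omega).
\]
Let $g$ be a probability vector on the messages, and for $a\in\mathcal X$ put
$\zeta_a=q\,g\{v:\omega_v=a\}-1$. Then $\sum_a\zeta_a=0$, so the
Cauchy--Schwarz inequality gives $\sum_{a'\ne a}\zeta_{a'}^2\ge\zeta_a^2/b$.
Hence, for every message $x$,
\begin{equation}
\label{psd}
\sum_{u,v}g_ug_v\,\xi_{uv}(\omega)=\frac1q\sum_a\zeta_a^2
\ \ge\ \frac{\zeta_{\omega_x}^2}{b}
=\frac1b\Big(\sum_vg_v\,\xi_{xv}(\omega)\Big)^2 .
\end{equation}
Taking $g$ uniform shows that the average of $c(u,v)$ over ordered pairs
$u\ne v$ is at least $-b/(M-1)$. Also, $\E\,d(X_u,X_v)=n[b-c(u,v)]/q$, so
(\ref{hyp}) gives $c(u,v)\le bt$ for all $u\ne v$.

\paragraph{Step 2: An extremal shell.}
For a message $u$ and an integer $j\in[-n,bn]$, let
\[
S(u,j)=\{v\ne u:\ j\le nc(u,v)<j+1\}.
\]
Choose $(x,j)$ to maximize $|S(x,j)|e^{\lambda j}$, and write $S=S(x,j)$. This
choice depends on $\mu_n$ only, and not on the drawn columns. There are $O(n)$
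values of $j$, so for every $u$,
\[
\sum_{v\ne u}e^{\lambda nc(u,v)}\le|S|e^{\lambda j+o(n)} .
\]
By Step 1 and Jensen's inequality, the average of the left side over $u$ is at
least $Me^{-o(n)}$. Thus $|S|e^{\lambda j}\ge Me^{-o(n)}$, and since
$|S|\le M$, we get $j\ge-o(n)$. Put $r=\max\{0,j/n\}$. We have shown that
\begin{gather}
0\le r\le bt,\qquad c(x,v)=r+o(1)\quad(v\in S),\label{shell1}\\
\frac1n\ln|S|\ge R-\lambda r-o(1),\label{shell2}\\
\sum_{v\ne u}e^{\lambda n[c(u,v)-r]}\le|S|e^{o(n)}\quad\mbox{for every }u.
\label{shell3}
\end{gather}
Under (b), moreover, $r=o(1)$.

\paragraph{Step 3: A partition function.}
Write $\xi_v^i=\xi_{xv}(\omega^i)$, and define
\begin{gather*}
Z_k(\tau)=\sum_{v\in S}\prod_{i=1}^k(1+\tau\xi_v^i),\qquad
F(\tau)=\frac1n\E\ln Z_n(\tau),\\
D(\tau)=\frac1n\ln|S|+\ln(1+\tau r)-F(\tau).
\end{gather*}
Every factor $1+\tau\xi^i_v$ lies in $[1-t,1+bt]$. Hence $D$ is bounded, and
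$D(0)=0$. Separate the last column by setting
\[
L_v=\prod_{i=1}^{n-1}(1+\tau\xi_v^i),\qquad g_v=\frac{L_v}{Z_{n-1}},\qquad
w=\sum_{v\in S}g_v\xi_v^n,\qquad V(\tau)=\E w^2 .
\]
Then $Z_n=Z_{n-1}(1+\tau w)$ and $w\ge-1$. The vector $g$ is independent of
$\omega^n$, so $\E w=r+o(1)$ by (\ref{shell1}). The $n$ columns contribute
equally to the derivative of $F$, and therefore
$F'(\tau)=\E[w/(1+\tau w)]$. The identity
\[
\frac{r}{1+\tau r}-\frac{w}{1+\tau w}
=\frac{r-w}{(1+\tau r)^2}+\frac{\tau(w-r)^2}{(1+\tau r)^2(1+\tau w)}
\]
and the bound $\E(w-r)^2\le V+o(1)$ now give
\begin{equation}
\label{cavity}
D'(\tau)\le\frac{\tau}{1-t}\,V(\tau)+o(1).
\end{equation}

Next, let
\[
\ell(\tau)=(1-\delta)\ln(1+b\tau)+\delta\ln(1-\tau).
\]
Then $\ell(t)=\RGV(\delta)$ and
$\ell'(\tau)=b(t-\tau)/[(1+b\tau)(1-\tau)]$. The denominator is at most
$\alpha$, so
\begin{equation}
\label{ell}
\ell(t)-\ell(\tau)\ge\frac{b(t-\tau)^2}{2\alpha}.
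\end{equation}
Fix $\epsilon=[R-\RGV(\delta)]/3>0$.

\paragraph{Step 4: Bounding the overlap.}
We claim that at every $\tau$ with $F(\tau)\ge\ell(\tau)+\epsilon$,
\begin{equation}
\label{overlap}
(\Lambda-\tau^2)V(\tau)\le\lambda r+2D(\tau)+o(1).
\end{equation}

By McDiarmid's inequality, each of the following has probability $1-o(1)$:
\begin{equation}
\label{events}
\ln Z_{n-1}\ge nF(\tau)-n^{2/3},\qquad
\min_{v\ne x}d(X_x,X_v)\ge\delta n .
\end{equation}
For the second event we used (\ref{hyp}). On that event,
$L_v\le e^{n\ell(\tau)}/(1-t)$ for all $v\in S$. So when both events hold,
\begin{equation}
\label{atoms}
\sum_vg_v^2\le\max_vg_v\le e^{-n\epsilon+o(n)} .
\end{equation}

For $u,v\in S$, put $T(u,v)=\E[\xi_{xu}(\omega)\xi_{xv}(\omega)]$ and
\[
\Gamma(u,v)=\lambda[c(u,v)-r]-\frac{\tau^2T(u,v)}{(1+\tau r)^2}.
\]
The function $\Gamma$ is bounded. By independence of the columns,
\begin{align*}
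\E[L_uL_v]&=\big[1+\tau c(x,u)+\tau c(x,v)+\tau^2T(u,v)\big]^{n-1}\\
&\le(1+\tau r)^{2n}\exp\Big\{\frac{n\tau^2T(u,v)}{(1+\tau r)^2}+o(n)\Big\}.
\end{align*}
Here we used (\ref{shell1}), the inequality $1+y\le e^y$, and the fact that
the bracket is at least $(1-t)^2$. Combining this with (\ref{shell3}),
\[
\E\sum_{u\ne v}L_uL_v\,e^{n\Gamma(u,v)}\le|S|^2(1+\tau r)^{2n}e^{o(n)},
\]
where the sum is over distinct $u,v\in S$. Apply Markov's inequality and
divide by $Z_{n-1}^2$, using (\ref{events}). With probability $1-o(1)$,
\[
\sum_{u\ne v}g_ug_v\,e^{n\Gamma(u,v)}\le e^{2nD(\tau)+o(n)} .
\]
By (\ref{atoms}), the weights $g_ug_v$ with $u\ne v$ sum to $1-o(1)$. Jensen's
inequality therefore gives $\sum_{u,v}g_ug_v\Gamma(u,v)\le2D(\tau)+o(1)$ with
probability $1-o(1)$. Since $\Gamma$ and $D$ are bounded, the same inequality
holds for the expectation.

Finally, use once more that $g$ is independent of $\omega^n$. Together with
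(\ref{psd}), this gives
\[
\E\sum_{u,v}g_ug_vT(u,v)=V,\qquad \E\sum_{u,v}g_ug_v\,c(u,v)\ge V/b .
\]
As $r\ge0$, we obtain
$\E\sum_{u,v}g_ug_v\Gamma(u,v)\ge(\Lambda-\tau^2)V-\lambda r$. This proves
(\ref{overlap}).

\paragraph{Step 5: Continuation to $\tau=t$.}
By (\ref{shell2}), $F(0)\ge R-\lambda r-o(1)$. Under (a), (\ref{shell1}) and
(\ref{ell}) give $\lambda r\le bt^2/(2\alpha)\le\ell(t)$. Under (b),
$\lambda r=o(1)$. In both cases $F(0)\ge3\epsilon-o(1)$, while $\ell(0)=0$.
For large $n$ we may thus define $\tau_n$ as the largest number in $[0,t]$
such that $F\ge\ell+\epsilon$ on $[0,\tau_n]$.

On this interval, (\ref{cavity}) and (\ref{overlap}) show that
$y(\tau)=\lambda r+2D(\tau)$ satisfies
\[
y'(\tau)\le\frac{2\tau}{(1-t)(\Lambda-\tau^2)}\,y(\tau)+o(1),\qquad
y(0)=\lambda r .
\]
By Gr\"onwall's inequality,
\begin{equation}
\label{gronwall}
y(\tau)\le\lambda r\,(1-\tau^2/\Lambda)^{-1/(1-t)}+o(1),
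\qquad 0\le\tau\le\tau_n .
\end{equation}
We deduce that
\begin{equation}
\label{boot}
F(\tau)\ge\ell(\tau)+3\epsilon-o(1),\qquad 0\le\tau\le\tau_n .
\end{equation}

Under (b) this is immediate. Indeed, $r=o(1)$ and $D\le o(1)$, so
$F\ge R-o(1)$, while $\ell(\tau)\le\ell(t)=R-3\epsilon$.

Under (a), use (\ref{small}), convexity in $\tau^2$, and $(5/3)^{5/4}<2$ to get
\begin{equation}
\label{two}
(1-\tau^2/\Lambda)^{-1/(1-t)}
\le\Big(1-\frac{2\tau^2}{5t^2}\Big)^{-5/4}\le1+\frac{\tau^2}{t^2}.
\end{equation}
Hence $D(\tau)\le\lambda r\tau^2/(2t^2)+o(1)$. By (\ref{shell2}) and
(\ref{ell}),
\[
F(\tau)-\ell(\tau)\ge3\epsilon+\Phi(r)-o(1),
\]
where
\[
\Phi(r)=\frac{b(t-\tau)^2}{2\alpha}+\ln(1+\tau r)
-\lambda r\Big(1+\frac{\tau^2}{2t^2}\Big).
\]
The function $\Phi$ is concave and $\Phi(0)\ge0$. At the other endpoint, the
inequality $\ln(1+s)\ge s-s^2/2$ for $s\ge0$ gives
\[
\Phi(bt)=\ln(1+bt\tau)-\frac{bt\tau}{\alpha}+\frac{b\tau^2}{4\alpha}
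\ge bt\tau\Big(1-\frac1\alpha\Big)
+b\tau^2\Big(\frac1{4\alpha}-\frac{bt^2}{2}\Big)\ge0,
\]
because $\alpha\ge1$ and $\alpha bt^2\le1/25$. So $\Phi\ge0$ on $[0,bt]$,
which proves (\ref{boot}).

Since $F$ and $\ell$ are continuous, (\ref{boot}) forces $\tau_n=t$ for all
large $n$.

\paragraph{Step 6: The contradiction.}
We may now use (\ref{overlap}) and (\ref{gronwall}) at $\tau=t$. Under (b)
they give $V(t)=o(1)$, so $D'(t)\le o(1)$. Under (a), together with
(\ref{small}) and (\ref{two}), they give
\[
V(t)\le\frac{2\lambda r}{3\Lambda/5}+o(1)=\frac{10}{3}\,br+o(1),\qquad
D'(t)\le\frac{25}{6}\,btr+o(1)\le\frac56\,r+o(1).
\]
Under (a) we also have $r/(1+tr)\ge r/(1+bt^2)\ge25r/26$. In both cases,
therefore,
\begin{equation}
\label{slope}
F'(t)=\frac{r}{1+tr}-D'(t)\ge-o(1).
\end{equation}

On the other hand, the derivative of $\ln Z_n$ at $\tau=t$ is a weighted
average, over $v\in S$, of the quantities
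\[
\sum_{i=1}^n\frac{\xi_v^i}{1+t\xi_v^i}
=\frac{b}{q\delta(1-\delta)}\,\big[\delta n-d(X_x,X_v)\big].
\]
Bound $d(X_x,X_v)$ from below by its minimum over $v\ne x$, and take
expectations. Then (\ref{hyp}) yields
$F'(t)\le-b\eta/[q\delta(1-\delta)]$, which contradicts (\ref{slope}).
\hfill$\Box$

\subsection{Proof of Lemma~\ref{lem} under (c), and of Theorem~\ref{thm2}}

Assume (c). Draw $N=\lfloor n/(1-\delta)\rfloor$ independent columns from
$\mu_n$. Send a uniform message $J$ with this code over the $q$--ary symmetric
channel with total error probability $\delta$, and call the output $Y$. Draw
$J'$ from the posterior distribution of $J$ given $Y$ and the code.

This channel has capacity $\RGV(\delta)$, and the code has limiting rate
$(1-\delta)R>\RGV(\delta)$. By the strong converse
\cite[Section 5.8]{Gallager}, $\Pr\{J'=J\}\to0$.

Let $e_i$ and $e_i'$ be the indicators of $Y_i\ne X_{J,i}$ and
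$Y_i\ne X_{J',i}$. They have mean $\delta$, and they are conditionally i.i.d.\
given $Y$ and the code. Hence $\E[e_ie_i']\ge\delta^2$. On the set
$I=\{i:e_i=0\}$, the codewords $X_J$ and $X_{J'}$ differ in
$\sum_i(1-e_i)e_i'$ places, and
\[
\E\sum_i(1-e_i)e_i'\le N\delta(1-\delta)\le\delta n .
\]
So on the coordinates in $I$, the expected distance from $X_J$ to its nearest
neighbor is at most $\delta n+o(n)$.

The set $I$ is independent of $J$ and of the code, so the columns in $I$ are
still i.i.d.\ with law $\mu_n$. Also $\E\big||I|-n\big|=O(\sqrt n)$, and adding
or removing one column changes any distance by at most $1$. It follows that
$\frac1M\sum_u\Delta_u\le\delta n+o(n)$. This completes the proof of the
lemma. \hfill$\Box$

\medskip
To prove Theorem~\ref{thm2}, choose $\delta'<\delta$ for which the assumed
condition still holds. Let
\[
B=\{u:\ \Delta_u\ge n(\delta+\delta')/2\}.
\]
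Suppose that $|B|\ge M/n$ along a subsequence. Restricting the columns to the
messages in $B$ gives a memoryless ensemble of rate $R$, which has low bias if
the original one does. The restriction can only increase each $\Delta_u$, so
this contradicts Lemma~\ref{lem} at $\delta'$. Thus $|B|<M/n$ for all large
$n$.

For $u\notin B$, McDiarmid's inequality gives
\[
\Pr\Big\{\min_{v\ne u}d(X_u,X_v)>\delta n\Big\}\le e^{-n(\delta-\delta')^2/2}.
\]
The expected fraction of messages with no neighbor within distance $\delta n$
therefore tends to zero. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm1}}

For a code $\mathcal C$, let $\tilde P(\mathcal C)$ be the probability that
some wrong message has a likelihood at least as large as that of the
transmitted one. Then $\Pe\ge\tilde P/2$.

Consider two words at distance $m$. On each coordinate where they have letters
$a\ne a'$, tilt the output law to $\sqrt{W(y|a)W(y|a')}/z$. Call the resulting
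product law $Q$, and let $U$ be the log--likelihood ratio of the second word to
the first. On these coordinates, and on the support of $Q$, the law of the
output given the first word equals $z^me^{-U/2}Q$. By the symmetry of the
channel, $U$ has a symmetric distribution under $Q$, and its variance is
$O(n)$. Hence $Q\{0\le U\le\kappa\sqrt n\}\ge1/4$ for a constant $\kappa$
depending only on $W$. So
\begin{equation}
\label{pair}
\Pr\{U\ge0\mid\mbox{first word sent}\}\ge\tfrac14z^me^{-\kappa\sqrt n}.
\end{equation}
In particular, $-\ln\Pe=O(n)$ for every code with $M\ge2$. The bound on
$E_{\rm trc}$ thus follows from the bound in probability, which we now prove.
A direct calculation shows that (ii) is equivalent to $\dx\ge\delta_q$.

\paragraph{Rates $R\le\Rx$.}
Under (i) or (ii) we have $\dGV(R)\ge\delta_q$. So Theorem~\ref{thm2} applies
to every $\delta\in(\dGV(R),b/q)$, through (a), or through (b) if (iii) holds.
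By (\ref{pair}), with probability tending to $1$,
\begin{equation}
\label{low}
\tilde P\ge z^{\delta n}e^{-O(\sqrt n)} .
\end{equation}
Let $\delta\downarrow\dGV(R)$ and use (\ref{eex}).

\paragraph{Rates $\Rx<R\le\Rc$.}
Here (i) implies $\dx>\delta_q$, so either (ii) or (iii) holds. Fix
$\delta\in(\dx,b/q)$ and $0<\theta<\theta_0$, where
$\theta_0=(R-\Rx)/(\Rc-\Rx)$. Split the coordinates into a first part of
length $n_1=\lfloor\theta n\rfloor$ and a second part of length $n_2=n-n_1$.
Let $L=\lceil e^{n_2\Rx}\rceil$, and condition on the first $n_1$ columns.

For each output $y\in\mathcal Y^{n_1}$, classify the messages by their
likelihood on the first part. There are at most $(n+1)^{q|\mathcal Y|}$
classes. Divide each class into groups of exactly $L$ messages and a remainder
of fewer than $L$. The remainders together form a list of size $Le^{o(n)}$.

Let $p(y,G)$ be the probability that the first part of the output is $y$ and
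that the message lies in the full group $G$. Since $\theta<\theta_0$, the limit
of $\frac1{n_1}\ln(M/L)$ exceeds $\Rc$. Applying (\ref{sp}) to the list of
remainders gives
\[
\sum_{y,G}p(y,G)\ge\exp\{-n_1[E_0(1)-\Rc+o(1)]\}.
\]
Let $\mathcal C_G$ be the code formed by the last $n_2$ columns and the messages
in $G$. All members of $G$ have the same likelihood on the first part, so
\[
\tilde P(\mathcal C)\ge\sum_{y,G}p(y,G)\,\tilde P(\mathcal C_G).
\]

The groups depend only on the first $n_1$ columns. Hence each $\mathcal C_G$
is drawn from a memoryless ensemble of rate $\Rx$, which has low bias under
(iii). By (\ref{low}), $\tilde P(\mathcal C_G)\ge z^{\delta n_2}e^{-O(\sqrt n)}$
except with probability $o(1)$. This $o(1)$ is uniform in $G$, because
Theorem~\ref{thm2} applies to the sequence formed by the worst $L$--subset at
each length. By Markov's inequality, with probability $1-o(1)$ the groups
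satisfying this bound carry at least half of the total weight
$\sum_{y,G}p(y,G)$. On that event,
\[
-\frac1n\ln\Pe\le\theta[E_0(1)-\Rc]+(1-\theta)\,\delta\ln(1/z)+o(1).
\]
Let $\theta\uparrow\theta_0$ and $\delta\downarrow\dx$. By (\ref{eex}),
$\dx\ln(1/z)=E_0(1)-\Rx$, so the right side tends to $E_0(1)-R\le E^*(R)$.

\paragraph{Rates $R>\Rc$.}
The claim follows from (\ref{sp}) with $L=1$.

\paragraph{Attainment.}
This part is classical (see \cite{BF} for the BSC). Identify the messages with
distinct vectors $u\in\mathbb F_q^k$, where $k=\lceil\log_qM\rceil$. Let
$\omega_u=\langle A,u\rangle+A_0$, with $A\in\mathbb F_q^k$ and
$A_0\in\mathbb F_q$ uniform and independent. This ensemble is memoryless and
has low bias. Its codewords are uniform and pairwise independent, so the random
coding bound and Jensen's inequality give $E_{\rm trc}\ge E_{\rm r}(R)$.

Let $w_u$ be the weight of the linear part of the word indexed by $u$. For
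$\rho\ge1$, the Bhattacharyya bound gives
\[
\Pe\le\sum_{u\ne0}z^{w_u}\le\Big(\sum_{u\ne0}z^{w_u/\rho}\Big)^\rho ,
\]
where $u$ runs over $\mathbb F_q^k$. By Jensen's inequality,
$\E\ln\Pe\le\rho k\ln q-nE_{\rm x}(\rho)$. Hence
$E_{\rm trc}\ge E_{\rm ex}(R)$ as well. \hfill$\Box$

\subsection{Proofs of Corollary~\ref{cor} and Proposition~\ref{prop}}

For the corollary, draw $n'=n+\lceil n\sqrt{n/N}\,\rceil$ coordinates of the
given code uniformly with replacement. This is a memoryless ensemble of rate
$R$, and $n'/n\to1$. The expected number of draws that repeat an earlier one
is at most $(n')^2/(2N)=o(n'-n)$. So with probability tending to $1$ there are
at least $n$ distinct coordinates, and the first $n$ of them form a uniformly
random set. Deleting the other columns neither increases a distance nor
decreases $\Pe$. Now apply Theorem~\ref{thm1}, or Theorem~\ref{thm2} with a
slightly smaller $\delta$. \hfill$\Box$

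\medskip
For the proposition, we use the algebraic geometry codes of Tsfasman,
Vl\u{a}du\c{t} and Zink \cite{TVZ}. For each square prime power $q$, there is a
sequence of pairs $(N,\gamma)$ with $N\to\infty$ and
$\gamma/N\to1/(\sqrt q-1)$ that has the following property. For every positive
integer $a<N$, some $q$--ary linear code of length $N$ has dimension at least
$a+1-\gamma$, and any two of its words agree in at most $a$ places.

Put $s=q^{-1/4}$, $n=\lfloor sN\rfloor$ and $a=\lfloor n(1-\delta-s)\rfloor$.
Sample $n$ coordinates of this code with replacement. The number of repeated
draws has mean at most $sn/2$. By McDiarmid's inequality, it is below $sn$
with probability tending to $1$. On this event any two words agree in fewer
than $a+sn\le(1-\delta)n$ sampled places, so the minimum distance exceeds
$\delta n$.

For $q\ge9$ we have $\lim\gamma/n\le3s/2$. We may therefore keep a fixed
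subcode of rate $R=(1-\delta-3s)\ln q$. As $q\to\infty$,
\[
R-\RGV(\delta)=h(\delta)-3q^{-1/4}\ln q-\delta\ln\frac q{q-1}
\ \longrightarrow\ h(\delta)>0 .
\]
Fix $q$ so large that $R>\RGV(\delta)$, that is, $\dGV(R)<\delta$. The union
bound gives $E_{\rm trc}\ge\delta\ln(1/z)-R$. For all sufficiently small $z$ we
have $R\le\Rx$ and $E^*(R)=\dGV(R)\ln(1/z)$, which is smaller than this.
\hfill$\Box$

\end{document}
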